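\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{Douglas--Rachford and related projection methods\\ beyond transversality}
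\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternating projections converge locally whenever two sets are intrinsically transversal. The corresponding theorems for the Douglas--Rachford method assume transversality, which fails in overdetermined problems. We prove that, for two $C^{1,1}$ manifolds, the Douglas--Rachford method converges locally at a uniform linear rate if and only if the manifolds are intrinsically transversal. Sufficiency is a case of a transfer principle: every translation-invariant scheme built from the two projections and fixed linear combinations that works for the tangent spaces also works for the manifolds, at essentially the same rate. A version for any number of manifolds shows that Dykstra's method converges locally linearly to the nearest point of the intersection. Three examples show that the hypotheses are sharp. In particular, the Douglas--Rachford method has nonconvergent orbits arbitrarily close to the solution for a plane and a smooth algebraic surface, and also for two cleanly intersecting surfaces of class $C^{1,\alpha}$ for every $\alpha<1$.
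\end{abstract}

\section{Introduction}
We study projection methods for the feasibility problem
\begin{equation}\label{eq:P}\tag{P}
\text{find}\quad x\in\Z:=\M_1\cap\cdots\cap\M_m,
\end{equation}
where each $\M_i\subseteq\R^n$ is closed and has a computable projection $\Pj_i$. For $m=2$, the Douglas--Rachford (DR) method with parameter $\lambda\in(0,2)$ iterates
\begin{equation}\label{eq:DR}\tag{DR}
p_1\in\Pj_1(z),\qquad p_2\in\Pj_2(2p_1-z),\qquad z^+=z+\lambda(p_2-p_1).
\end{equation}
The classical method has $\lambda=1$, and $p_1$ is the candidate solution. We work near a point $\bar x\in\Z$ under two assumptions.

\begin{assumption}\label{as:smooth}
Near $\bar x$, each $\M_i$ is an embedded submanifold of class $C^{1,1}$.
\end{assumption}

\begin{assumption}\label{as:IT}
The sets $\M_1,\ldots,\M_m$ are intrinsically transversal at $\bar x$ (Definition~\ref{def:IT}).
\end{assumption}

For two sets, Assumption~\ref{as:IT} alone makes alternating projections converge locally linearly~\cite{DIL}. Whether it does the same for~\eqref{eq:DR} has, to our knowledge, been open even for analytic manifolds. There are three obstacles once transversality is dropped. First, the fixed points of~\eqref{eq:DR} are no longer confined to $\Z$, since any short common normal vector can be added to a solution. Second, the iterates then stay at a positive distance from the manifolds, so the effect of curvature does not fade along the run. Third, the linearized iteration is neutral on a space larger than the tangent space of $\Z$, and it does not tell whether the true iterates drift along that space.

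\subsection{Motivation and applications}
The DR method is a standard heuristic for nonconvex problems such as matrix completion and phase retrieval~\cite{ABT,LS}. These problems usually impose more equations than the codimension of their solution set, and then the manifolds have common normal vectors. Table~\ref{tab:instances} lists three instances. Transversality holds only when the last column vanishes. Passing to affine hulls does not help, because in each row $\M_1$ spans the ambient space near $\bar x$. Assumption~\ref{as:IT} holds under the mild conditions given in Remark~\ref{rem:instances}.

\begin{table}[htbp]
\centering\small
\caption{Intersections that are intrinsically transversal but, in general, not transversal.}
\label{tab:instances}
\medskip
\begin{tabular}{lllcl}
\toprule
Problem & $\M_1$ & $\M_2$ & $\dim\Z$ & Dim.\ of common normals\\
\midrule
Low-rank Hankel & rank $\le r$ in $\R^{N\times N}$ & Hankel matrices & $2r$ & $(N-r-1)^2$\\
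Phase retrieval & $|y_i|=b_i$ in $\C^N$ & subspace $\cong\C^s$ & $1$ & $N-2s+1$\\
Matrix completion & rank $\le r$ in $\R^{N\times N}$ & entries in $\Omega$ fixed & $0$ & $|\Omega|-r(2N-r)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
We first recall the theory for alternating projections, which is the benchmark for our results.

\textbf{Alternating projections.} Local linear convergence was proved for transversal manifolds by Lewis and Malick~\cite{LM}, for cleanly intersecting manifolds by Andersson and Carlsson~\cite{AC}, and for intrinsically transversal closed sets by Drusvyatskiy, Ioffe, and Lewis~\cite{DIL}. For bounded semialgebraic sets, the cluster points of a run started near the intersection are solutions, with no condition on how the sets meet~\cite[Theorem~7.3]{DIL}. Chen, He, and Huang~\cite{CHH} recently used the limit map to build retractions. Yang, Gao, and Yuan~\cite{YGY} proved that intrinsic transversality and clean intersection coincide for $C^1$ manifolds, and used this to optimize over the intersection.

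\textbf{The Douglas--Rachford method.} For intersecting convex sets the method converges~\cite{LiM}, and its fixed points are sums of a solution and a normal vector~\cite{BCL}. For subspaces the rate is the cosine of the Friedrichs angle~\cite{BBNPW}. In the nonconvex case, Hesse and Luke~\cite{HL} proved local linear convergence for an affine set and a super-regular set that meet transversally. Phan~\cite{Phan} allowed two super-regular sets that are transversal within their affine hull; see also~\cite{DP}. The framework of~\cite{LTT} takes an error bound for the fixed-point equation as a hypothesis. Other results concern a sphere and a line~\cite{BS}, a graph and a hyperplane~\cite{DT}, finite unions of convex sets~\cite{BN}, and coded diffraction patterns~\cite{CF}. The analyses in~\cite{LP,TP} need one smooth function and thus apply to a damped version of~\eqref{eq:DR}. The recent local analysis of ADMM in~\cite{XYL} assumes strong variational sufficiency, which isolates the solution.

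\textbf{Other projection schemes.} The work closest to ours is that of F\"alt and Giselsson~\cite{FG}. They transfer the rate of relaxed alternating projections from the tangent spaces to cleanly intersecting manifolds, in the parameter range where the fixed points are the solutions. The DR method lies outside this range unless the intersection is transversal. Dykstra's method~\cite{BD} and the splitting of Malitsky and Tam~\cite{MT} also carry normal vectors in their state. We know of no local convergence theorem for either of them on nonconvex manifolds.

\subsection{Contributions}
Our starting point is the key idea of~\cite{YGY}: a metric condition on nearby pairs of points forces the intersection to be a manifold of the largest dimension that the tangent spaces allow. There, this is proved by solving the regular block of the equations and showing that the remaining block vanishes identically. We carry the idea from the intersection to the fixed-point equation of an algorithm. By~\cite{YGY}, the sum of the normal spaces has constant dimension along $\Z$. We deduce that the fixed points form a manifold whose dimension equals that of the neutral space of the linearization (Proposition~\ref{prop:fix}). This leaves no direction in which to drift.

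Theorem~\ref{thm:transfer} turns this count into a transfer principle for projection schemes. Neither the solution nor the normal component of the fixed point has to be unique. For the DR method, Theorem~\ref{thm:DR} shows that intrinsic transversality is necessary and sufficient for uniform local linear convergence. For Dykstra's method, Theorem~\ref{thm:Dykstra} shows that the limit is the projection of the initial point onto $\Z$.

We also show that the DR method differs from alternating projections outside our assumptions. Local convergence fails for smooth algebraic manifolds without intrinsic transversality (Theorem~\ref{thm:algebraic}). It fails for intrinsically transversal manifolds that are $C^{1,\alpha}$ for every $\alpha<1$ (Theorem~\ref{thm:holder}). For intrinsically transversal convex cones, the rate need not be linear (Proposition~\ref{prop:convex}).

\subsection{Organization}
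Section~\ref{sec:prelim} recalls the two regularity conditions. Section~\ref{sec:framework} defines projection schemes and proves two auxiliary lemmas. Section~\ref{sec:fix} describes the fixed points, and section~\ref{sec:conv} proves the convergence theorems. The counterexamples are in section~\ref{sec:counter}, and section~\ref{sec:concl} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean unless stated otherwise, and $\B_\delta$ is the closed ball of radius $\delta$ about the origin. The projection onto a closed set $\X$ is $\Pj_\X$, and $\N_\X(x)$ is its limiting normal cone. If $\X$ is a manifold near $x$, then $\N_\X(x)$ is the orthogonal complement of the tangent space $\T_\X(x)$. We abbreviate $\T_{\M_i}$ and $\N_{\M_i}$ to $\T_i$ and $\N_i$. A manifold is $C^{1,1}$ if it is locally the graph of a map with Lipschitz derivative. Real matrices act blockwise on tuples of vectors of $\R^n$. For $e\in\R^d$ and $x\in\R^n$, we write $e\otimes x=(e_1x,\ldots,e_dx)$, and $\mathbf 1$ is the vector of ones. We regard $\C$ as a real plane with inner product $\ip{a,b}=\re(\bar ab)$.

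\subsection{Preliminaries}
\begin{definition}[Intrinsic transversality~\cite{DIL}]\label{def:IT}
Closed sets $\X,\Y$ are \emph{intrinsically transversal} at $\bar x\in\X\cap\Y$ if there is $\kappa>0$ such that
\[
\max\{\dist(u,\N_\Y(y)),\ \dist(u,-\N_\X(x))\}\ge\kappa,\qquad u=\frac{x-y}{\|x-y\|},
\]
for all $x\in\X\setminus\Y$ and $y\in\Y\setminus\X$ near $\bar x$. For $m\ge3$ sets, we require this of $\M_1\times\cdots\times\M_m$ and the diagonal of $(\R^n)^m$ at $(\bar x,\ldots,\bar x)$.
\end{definition}

\begin{definition}[Clean intersection]
Manifolds $\M_1,\ldots,\M_m$ \emph{intersect cleanly} at $\bar x$ if $\Z$ is a $C^1$ manifold near $\bar x$ and $\T_\Z(x)=\bigcap_i\T_i(x)$ for all $x\in\Z$ near $\bar x$.
\end{definition}

\begin{theorem}[{\cite[Theorem~5.1]{YGY}}]\label{thm:YGY}
Two $C^1$ embedded submanifolds are intrinsically transversal at a common point if and only if they intersect cleanly there.
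\end{theorem}

Applied to the product and the diagonal, the theorem gives the same equivalence for $m\ge3$. Taking orthogonal complements, we obtain under Assumptions~\ref{as:smooth}--\ref{as:IT} that
\begin{equation}\label{eq:rank}
\dim\big(\N_1(x)+\cdots+\N_m(x)\big)=n-\dim\Z\qquad\text{for all }x\in\Z\text{ near }\bar x,
\end{equation}
where $\dim\Z$ is the dimension at $\bar x$.

\begin{remark}\label{rem:instances}
Let $k=\dim\bigcap_i\T_i(\bar x)$. Selecting $n-k$ independent equations among those defining the $\M_i$ places $\Z$, near $\bar x$, inside a $k$-dimensional manifold. Moreover, $\dim\bigcap_i\T_i(x)\le k$ for $x\in\Z$ near $\bar x$. Hence the intersection is clean as soon as $\Z$ contains a $k$-dimensional $C^1$ manifold through $\bar x$.

This covers matrix completion at a rank-$r$ point where the tangent spaces meet only at zero. It also covers phase retrieval with all $b_i>0$ when they meet only along the global phase. For the Hankel problem, view a Hankel matrix as a form $(p,q)\mapsto\ell(pq)$ on polynomials of degree less than $N$. Let $\bar x$ correspond to $\ell(p)=\sum_{l=1}^r c_lp(t_l)$, with $r<N$, distinct $t_l$, and $c_l\neq0$. A Hankel matrix is tangent to $\M_1$ at $\bar x$ exactly when its functional annihilates the multiples of $\prod_l(t-t_l)^2$. So $k=2r$, and varying $(c_l,t_l)$ gives the required manifold.
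\end{remark}

\section{A framework of projection schemes}\label{sec:framework}
We describe algorithms by coefficient matrices, as Ryu~\cite{Ryu} does for resolvent splittings.

\begin{definition}[Projection scheme]\label{def:scheme}
A \emph{projection scheme} is given by a surjection $\sigma:\{1,\ldots,q\}\to\{1,\ldots,m\}$ and matrices $A\in\R^{q\times d}$, $C\in\R^{q\times q}$, $D\in\R^{d\times d}$, $E\in\R^{d\times q}$, with $C$ strictly lower triangular. It updates a state $z\in(\R^n)^d$ by
\begin{equation}\label{eq:scheme}
y=Az+Cp,\qquad p_j\in\Pj_{\sigma(j)}(y_j)\quad(j=1,\ldots,q),\qquad z^+=Dz+Ep.
\end{equation}
We require translation invariance: there is $e\in\R^d$ with
\begin{equation}\label{eq:invariance}
Ae+C\mathbf 1=\mathbf 1,\qquad De+E\mathbf 1=e.
\end{equation}
\end{definition}

By~\eqref{eq:invariance}, translating all the sets by $a$ and the state by $e\otimes a$ translates the whole run. We may therefore assume $\bar x=0$ in the proofs. The DR method is the scheme with $d=1$, $e=1$, $y_1=z$, and $y_2=2p_1-z$. Relaxed and inertial variants with constant parameters are schemes as well.

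Replacing each $\M_i$ by $\T_i(\bar x)$ turns~\eqref{eq:scheme} into a linear map $L$. We say that the scheme \emph{solves the tangent problem} if the powers $L^k$ converge and $p_1=\cdots=p_q$ at every fixed point of $L$. When the powers of a linear map $L$ converge, the space is the direct sum of $\ker(I-L)$ and $\im(I-L)$. The spectral radius of $L$ on $\im(I-L)$ is then less than one. We denote it by $\rho(L)$, with $\rho(I)=0$.

\subsection{Auxiliary results on projections}
The first lemma is a quantitative form of the fact that $C^{1,1}$ manifolds have positive reach~\cite{Federer}.

\begin{lemma}\label{lem:proj}
Let $\M$ be closed and a $C^{1,1}$ manifold near $0\in\M$, and let $T=\T_\M(0)$. There are $\delta_0,K_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pj_\M$ is single-valued on $\B_{\delta_0}$, and $\Pj_\M-\Pj_T$ is $K_0\delta$-Lipschitz on $\B_\delta$ for $\delta\le\delta_0$.
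\item[(ii)] If $x,x'\in\M\cap\B_{\delta_0}$ and $v\in\N_\M(x)\cap\B_{\delta_0}$, then $\Pj_\M(x+v)=x$ and $|\ip{v,x'-x}|\le K_0\|v\|\|x'-x\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $0$, the set $\M$ consists of the points $\xi+\varphi(\xi)$, where $\varphi:T\to T^\perp$ has Lipschitz derivative, $\varphi(0)=0$, and $\Df\varphi(0)=0$. The normal vectors at such a point are $\eta-\Df\varphi(\xi)^*\eta$ with $\eta\in T^\perp$. Define
\[
\Psi(\xi+\eta)=\xi+\varphi(\xi)+\eta-\Df\varphi(\xi)^*\eta .
\]
The map $\Psi-I$ is $O(\delta)$-Lipschitz on $\B_\delta$. Hence $\Psi$ is a homeomorphism between neighborhoods of $0$, and $\Psi^{-1}-I$ is also $O(\delta)$-Lipschitz on $\B_\delta$. A nearest point $x$ to $y$ satisfies $\|x\|\le2\|y\|$, $\|y-x\|\le\|y\|$, and $y-x\in\N_\M(x)$. For small $y$ this gives $y=\Psi(\xi+\eta)$ with $x=\xi+\varphi(\xi)$ and $\xi,\eta$ small. Thus $\Pj_\M=(I+\varphi)\circ\Pj_T\circ\Psi^{-1}$ near $0$, which proves (i) and the first claim of (ii). The second claim follows from $\ip{v,x'-x}=\ip{\eta,\varphi(\xi')-\varphi(\xi)-\Df\varphi(\xi)(\xi'-\xi)}$ and $\|\eta\|\le\|v\|$.
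\end{proof}

\subsection{Attraction to a manifold of fixed points}
The next lemma is a discrete Lipschitz version of the generalized principle of linearized stability; see~\cite{PSZ} for evolution equations.

\begin{lemma}\label{lem:attract}
Let $L$ be a linear map on a finite-dimensional space whose powers converge, and let $F=\ker(I-L)$. Let $G$ be defined near $0$, with $G(0)=0$, and suppose that the Lipschitz constant of $G-L$ on $\B_\delta$ tends to $0$ with $\delta$. Suppose also that $\Gamma$ is a continuous injection of an open neighborhood of $0$ in $\R^{\dim F}$ into the fixed points of $G$, with $\Gamma(0)=0$.

Then for every $c\in(\rho(L),1)$ there are $\delta,K>0$ such that each orbit $z^{k+1}=G(z^k)$ with $\|z^0\|\le\delta$ converges to some $z^*\in\im\Gamma$, and $\|z^k-z^*\|\le Kc^k\|z^1-z^0\|$.
\end{lemma}
\begin{proof}
Write $z=\xi+\eta$ with $\xi\in F$ and $\eta\in\im(I-L)$. Fix $c_0\in(\rho(L),c)$ and choose a norm with $\|z\|=\|\xi\|+\|\eta\|$ and $\|L\eta\|\le c_0\|\eta\|$. Let $\varepsilon=(c-c_0)/2$, and let $U$ be a ball about $0$ on which $R=G-L$ is $\varepsilon$-Lipschitz. Shrink the domain of $\Gamma$ so that $\im\Gamma\subseteq U$.

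Two fixed points $z,z'\in U$ satisfy $(I-L)(\eta-\eta')=R(z)-R(z')$. Therefore
\[
(1-c_0-\varepsilon)\|\eta-\eta'\|\le\varepsilon\|\xi-\xi'\|,\qquad\text{and so}\qquad\|\eta-\eta'\|\le\|\xi-\xi'\|.
\]
The $F$-component of $\Gamma$ is thus a continuous injection between spaces of equal dimension. By invariance of domain, its image is a neighborhood of $0$ in $F$. Hence $\im\Gamma$ contains the graph $\{\xi+\phi(\xi)\}$ of a $1$-Lipschitz map $\phi$ defined near $0$, with $\phi(0)=0$.

For $z$ near $0$, put $\hat z=\xi+\phi(\xi)$ and $\Delta(z)=\|z-\hat z\|=\|\eta-\phi(\xi)\|\le\|z\|$. Since $\hat z$ is fixed,
\[
\|G(z)-\hat z\|=\|L(\eta-\phi(\xi))+R(z)-R(\hat z)\|\le c\,\Delta(z).
\]
Writing $G(z)=\xi^++\eta^+$, we obtain
\[
\Delta(G(z))\le\|\eta^+-\phi(\xi)\|+\|\xi^+-\xi\|=\|G(z)-\hat z\|\le c\,\Delta(z),
\]
and also $(1-c)\Delta(z)\le\|G(z)-z\|\le2\Delta(z)$. By induction, an orbit that starts close to $0$ has length at most $2\|z^0\|/(1-c)$ and never leaves the region where these estimates hold. Its limit satisfies $\Delta(z^*)=0$, and $\|z^k-z^*\|\le2c^k\|z^1-z^0\|/(1-c)^2$. Returning to the original norm only changes the constants.
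\end{proof}

\section{Clean intersection and fixed points}\label{sec:fix}
To apply Lemma~\ref{lem:attract}, we must find enough fixed points. For $x\in\Z$ near $\bar x$, define the subspace
\[
\W(x)=\{\zeta\in(\R^n)^d\mid D\zeta=\zeta,\ \ (A\zeta)_j\in\N_{\sigma(j)}(x)\text{ for all }j\}.
\]
For the DR method, $\W(x)=\N_1(x)\cap\N_2(x)$. Let $\mathcal R=A(\ker(D-I))$, computed for the coefficient matrices themselves, so that $\mathcal R\subseteq\R^q$. We consider two cases:
\begin{enumerate}
\item[(a)] $m=2$, and the scheme is arbitrary;
\item[(b)] $m$ is arbitrary, and $\mathcal R$ is $\{0\}$, $\R^q$, or a hyperplane $a^\perp$ with all $a_j\neq0$.
\end{enumerate}

\begin{lemma}\label{lem:dim}
Under Assumptions~\ref{as:smooth}--\ref{as:IT}, in case (a) or (b), $\dim\W(x)$ is constant for $x\in\Z$ near $\bar x$.
\end{lemma}
\begin{proof}
The map $A$ sends $\W(x)$ onto
\[
\mathcal V(x)=\{v\in\mathcal R\otimes\R^n\mid v_j\in\N_{\sigma(j)}(x)\text{ for all }j\},
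\]
and its kernel $\{\zeta\mid D\zeta=\zeta,\ A\zeta=0\}$ does not depend on $x$. So it suffices to consider $\dim\mathcal V(x)$.

In case (a), choose a basis of $\R^n$ that contains bases of both $\N_1(x)$ and $\N_2(x)$. The conditions on $v$ decouple in this basis. For each basis vector, the $q$ coordinates of $v$ along it must form an element of $\mathcal R$ that vanishes at each $j$ for which the basis vector is not in $\N_{\sigma(j)}(x)$. Hence $\dim\mathcal V(x)$ depends on $x$ only through the dimensions of $\N_1(x)$, $\N_2(x)$, and $\N_1(x)\cap\N_2(x)$. These are constant by~\eqref{eq:rank}.

In case (b), the claim is clear for $\mathcal R=\{0\}$ and $\mathcal R=\R^q$. For $\mathcal R=a^\perp$, the space $\mathcal V(x)$ is the kernel of the map $v\mapsto\sum_ja_jv_j$ from $\prod_j\N_{\sigma(j)}(x)$ onto $\sum_i\N_i(x)$. Its dimension is constant by~\eqref{eq:rank}.
\end{proof}

By Lemma~\ref{lem:proj}(i), the scheme defines a single-valued map $G:z\mapsto z^+$ near $e\otimes\bar x$.

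\begin{proposition}\label{prop:fix}
Suppose that Assumptions~\ref{as:smooth}--\ref{as:IT} hold, that (a) or (b) holds, and that the scheme solves the tangent problem. For $x\in\Z$ near $\bar x$ and small $\zeta\in\W(x)$, the state $e\otimes x+\zeta$ is a fixed point of $G$ with $p_1=\cdots=p_q=x$. Moreover, there is a continuous injection $\Gamma$ of an open neighborhood of $0$ in $\R^{\dim\ker(I-L)}$ into these states, with $\Gamma(0)=e\otimes\bar x$.
\end{proposition}
\begin{proof}
Let $z=e\otimes x+\zeta$. If $p_i=x$ for all $i<j$, then~\eqref{eq:invariance} gives $y_j=x+(A\zeta)_j$, and Lemma~\ref{lem:proj}(ii) gives $p_j=x$. By induction all the $p_j$ equal $x$. Then $z^+=(De+E\mathbf 1)\otimes x+D\zeta=z$.

Next we count the fixed points of $L$. The same computation shows that $e\otimes u+\zeta$ is fixed by $L$, with all $p_j=u$, whenever $u\in\bigcap_i\T_i(\bar x)$ and $\zeta\in\W(\bar x)$. Conversely, let $Lz=z$. By hypothesis the $p_j$ have a common value $u$, and $u\in\bigcap_i\T_i(\bar x)$ because $\sigma$ is onto. By~\eqref{eq:invariance}, $\zeta=z-e\otimes u$ satisfies $D\zeta=\zeta$ and $(A\zeta)_j=y_j-p_j\in\N_{\sigma(j)}(\bar x)$. As $z$ determines $u=p_1$, this representation is unique. Since the intersection is clean,
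\begin{equation}\label{eq:count}
\dim\ker(I-L)=\dim\Z+\dim\W(\bar x).
\end{equation}

Finally, $\W(x)$ is the kernel of a linear map that depends continuously on $x$, and its dimension is constant by Lemma~\ref{lem:dim}. Hence $\Pj_{\W(x)}$ is continuous in $x$, and it is injective on $\W(\bar x)$ for $x$ near $\bar x$. The map
\[
\Z\times\W(\bar x)\ni(x,\zeta)\longmapsto e\otimes x+\Pj_{\W(x)}\zeta
\]
is continuous near $(\bar x,0)$. It is injective there, because $x$ is recovered as the output $p_1$. Composing with a chart of $\Z$ and using~\eqref{eq:count} gives $\Gamma$.
\end{proof}

\section{Convergence analysis}\label{sec:conv}
We now combine Proposition~\ref{prop:fix} with the two lemmas of section~\ref{sec:framework}.

\begin{theorem}[Transfer principle]\label{thm:transfer}
Suppose that Assumptions~\ref{as:smooth}--\ref{as:IT} hold, that (a) or (b) holds, and that the scheme solves the tangent problem. For every $c\in(\rho(L),1)$ there are $\delta,K>0$ such that each run with $\|z^0-e\otimes\bar x\|\le\delta$ converges to a point $z^*=e\otimes x^*+\zeta^*$, where $x^*\in\Z$ and $\zeta^*\in\W(x^*)$. Moreover,
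\[
\|z^k-z^*\|+\max_j\|p_j^k-x^*\|\le Kc^k\|z^1-z^0\|\qquad\text{for all }k\ge0 .
\]
\end{theorem}
\begin{proof}
Take $\bar x=0$. Let $y_j(z),p_j(z)$ be the quantities in~\eqref{eq:scheme}, and let $\tilde y_j(z),\tilde p_j(z)$ be their linear counterparts for the tangent spaces. All of them vanish at $z=0$. With $T=\T_{\sigma(j)}(0)$, we have
\[
p_j-\tilde p_j=(\Pj_{\sigma(j)}-\Pj_T)\circ y_j+\Pj_T\sum_{i<j}C_{ji}(p_i-\tilde p_i).
\]
By Lemma~\ref{lem:proj}(i) and induction on $j$, each $p_j-\tilde p_j$ is $O(\delta)$-Lipschitz on $\B_\delta$. So is $G-L=E(p-\tilde p)$. Proposition~\ref{prop:fix} supplies $\Gamma$, and Lemma~\ref{lem:attract} gives the convergence and the estimate for $z^k$. The estimate for $p_j^k$ follows because $p_j$ is Lipschitz near $0$ and $p_j(z^*)=x^*$.
\end{proof}

\subsection{The Douglas--Rachford method}
The necessity of intrinsic transversality rests on the following lemma.

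\begin{lemma}\label{lem:sub}
Let $\X,\Y$ be closed sets that are $C^1$ manifolds near $\bar x\in\X\cap\Y$. If $\dist(x,\X\cap\Y)\le\tau\dist(x,\Y)$ for some $\tau>0$ and all $x\in\X$ near $\bar x$, then $\X$ and $\Y$ are intrinsically transversal at $\bar x$.
\end{lemma}
\begin{proof}
Let $x,y,u$ be as in Definition~\ref{def:IT}, and let $\mu$ be the maximum that appears there. For $w\in\Pj_{\X\cap\Y}(x)$, we have $\|x-w\|\le\tau\|x-y\|$ and $\|y-w\|\le(\tau+1)\|x-y\|$. Put $\varepsilon=1/(4\tau+2)$. Close to $\bar x$, the $C^1$ property gives $\dist(x-w,\T_\X(x))\le\varepsilon\|x-w\|$ and $\dist(y-w,\T_\Y(y))\le\varepsilon\|y-w\|$. The components of $u$ in these two tangent spaces have norm at most $\mu$. Hence
\[
\|x-y\|=\ip{u,x-w}-\ip{u,y-w}\le(\mu+\varepsilon)(2\tau+1)\|x-y\|,
\]
which gives $\mu\ge\varepsilon$.
\end{proof}

Let $c_F<1$ be the cosine of the Friedrichs angle between $\T_1(\bar x)$ and $\T_2(\bar x)$. It is the supremum of $\ip{u_1,u_2}$ over vectors $u_i\in\T_i(\bar x)$ of norm at most one that are orthogonal to $\T_1(\bar x)\cap\T_2(\bar x)$.

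\begin{theorem}\label{thm:DR}
Let $m=2$ and $\lambda\in(0,2)$, and suppose that Assumption~\ref{as:smooth} holds. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M_1$ and $\M_2$ are intrinsically transversal at $\bar x$.
\item[(ii)] There are $\delta,K>0$ and $c\in(0,1)$ such that every run of~\eqref{eq:DR} with $\|z^0-\bar x\|\le\delta$ converges to some $z^*$, with $\|z^k-z^*\|\le Kc^k\|z^1-z^0\|$ for all $k\ge0$.
\end{enumerate}
In that case, (ii) holds for every $c\in(\rho_\lambda,1)$, where
\[
\rho_\lambda=\sqrt{1-\lambda(2-\lambda)(1-c_F^2)},
\]
and $p_1^k,p_2^k$ converge at the same rate to one point of $\Z$. In particular, $\rho_1=c_F$.
\end{theorem}
\begin{proof}
Assume (i), and omit $\bar x$ from the tangent and normal spaces. We have $L=(1-\frac\lambda2)I+\frac\lambda2R_2R_1$, where $R_i=2\Pj_{\T_i}-I$. We use the decomposition into principal angles, as in~\cite{BBNPW}. The space $\R^n$ is the orthogonal sum of $\T_1\cap\T_2$, $\N_1\cap\N_2$, $\T_1\cap\N_2$, $\N_1\cap\T_2$, and planes that meet $\T_1$ and $\T_2$ in lines at an angle $\theta$ with $0<\cos\theta\le c_F$. The map $R_2R_1$ is $I$ on the first two summands, $-I$ on the next two, and a rotation by $2\theta$ on each plane. Since
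\[
\big|1-\tfrac\lambda2+\tfrac\lambda2e^{2i\theta}\big|^2=1-\lambda(2-\lambda)\sin^2\theta,
\]
the powers of $L$ converge and $\rho(L)\le\rho_\lambda$. Every fixed point has $p_1=p_2$. Theorem~\ref{thm:transfer} in case (a) gives (ii) and the remaining claims.

Assume (ii), and start at $z^0=x\in\M_1$ near $\bar x$. Then $\|z^1-z^0\|=\lambda\dist(x,\M_2)$, so $\|z^*-x\|\le K\lambda\dist(x,\M_2)$. In particular, $z^*$ is near $\bar x$, where the iteration is continuous. It is therefore a fixed point, and $x^*=\Pj_1(z^*)$ lies in $\Z$. Since $\|x^*-z^*\|\le\|x-z^*\|$, we get $\dist(x,\Z)\le2K\lambda\dist(x,\M_2)$. Lemma~\ref{lem:sub} gives (i).
\end{proof}

\subsection{Dykstra's method}
Dykstra's method has the state $z=(x,v_1,\ldots,v_m)$. With $p_0=x$, one sweep computes
\begin{equation}\label{eq:Dykstra}
p_i\in\Pj_i(p_{i-1}+v_i),\qquad v_i^+=v_i+p_{i-1}-p_i\quad(i=1,\ldots,m),\qquad x^+=p_m .
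\end{equation}
Let $\Pi=\Pj_{\T_m(\bar x)}\cdots\Pj_{\T_1(\bar x)}$. This map fixes $\bigcap_i\T_i(\bar x)$ and preserves its orthogonal complement. It has norm less than one on that complement, because $\|\Pi x\|=\|x\|$ forces $x\in\bigcap_i\T_i(\bar x)$. Thus the powers of $\Pi$ converge.

\begin{theorem}\label{thm:Dykstra}
Suppose that Assumptions~\ref{as:smooth}--\ref{as:IT} hold, and let $c\in(\rho(\Pi),1)$. For every $x^0$ sufficiently close to $\bar x$, the projection $\Pj_\Z(x^0)$ is a single point, and the run of~\eqref{eq:Dykstra} from $(x^0,0,\ldots,0)$ satisfies $\|x^k-\Pj_\Z(x^0)\|=O(c^k)$.
\end{theorem}
\begin{proof}
The sweep is a projection scheme with $e=(1,0,\ldots,0)$ and
\[
Az=(x+v_1,v_2,\ldots,v_m),\qquad Dz=(0,x+v_1,v_2,\ldots,v_m).
\]
So $\ker(D-I)=\{x=0\}$ and $\mathcal R=\R^m$, which is case (b).

For the tangent spaces, $v_i\in\N_i(\bar x)$ after one sweep. From then on $p_i=\Pj_{\T_i(\bar x)}p_{i-1}$, so $x^+=\Pi x$. The increments of the $v_i$ are then linear functions of $x$ that vanish on $\bigcap_i\T_i(\bar x)$. Hence the powers of $L$ converge, and $\rho(L)\le\rho(\Pi)$. At a fixed point, $v_i^+=v_i$ gives $p_i=p_{i-1}$.

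By Theorem~\ref{thm:transfer}, the run converges at rate $c$ to $(x^*,v_1^*,\ldots,v_m^*)$, with $x^*\in\Z$ and $v_i^*\in\N_i(x^*)$. The theorem also shows that $\|x^*-\bar x\|$ and the $\|v_i^*\|$ are $O(\|x^0-\bar x\|)$. A sweep preserves $x+\sum_iv_i$, so $x^0-x^*=\sum_iv_i^*$. Any $x'\in\Pj_\Z(x^0)$ is close to $\bar x$, and Lemma~\ref{lem:proj}(ii) gives
\[
0\ge\|x^0-x'\|^2-\|x^0-x^*\|^2=\|x'-x^*\|^2-2\sum_i\ip{v_i^*,x'-x^*}\ge\Big(1-2K_0\sum_i\|v_i^*\|\Big)\|x'-x^*\|^2 .
\]
The last bracket is positive for $x^0$ close to $\bar x$, so $x'=x^*$.
\end{proof}

\begin{remark}
Two further methods for $m$ manifolds are covered. The product-space DR method~\cite{GE} falls under Theorem~\ref{thm:DR}, applied to the product and the diagonal. The splitting of Malitsky and Tam~\cite{MT} has $D=I$ and $Az=(z_1,z_2-z_1,\ldots,z_{m-1}-z_{m-2},-z_{m-1})$, so $\mathcal R=\mathbf 1^\perp$. It converges for closed convex sets with a common point, with all outputs agreeing in the limit~\cite{MT}. It therefore solves the tangent problem, and Theorem~\ref{thm:transfer} applies in case (b).
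\end{remark}

\section{Counterexamples}\label{sec:counter}
Throughout this section $\lambda=1$. In the first two examples, $\M_1=\C\times\{0\}$ and $\M_2$ is the graph of a map $h$ defined on $\C$. As in~\cite{DT}, a DR step from $z=(x,w)$ then takes the form
\begin{equation}\label{eq:graph}
z^+=(u,\ w+h(u)),\qquad\text{where $u$ minimizes }\ |u-x|^2+\|w+h(u)\|^2 .
\end{equation}
Both examples are invariant under a group of rotations. We choose $h$ so that one step rotates a suitable initial point, and the run then stays on a circle forever.

\subsection{Algebraic manifolds without intrinsic transversality}
\begin{theorem}\label{thm:algebraic}
There are a plane $\M_1$ and a smooth real algebraic surface $\M_2$ in $\R^4$, with $\M_1\cap\M_2=\{0\}$, such that every neighborhood of $0$ contains a nonconvergent DR run. Along this run the projections are unique, and $\dist(p_1^k,\M_1\cap\M_2)$ is a positive constant.
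\end{theorem}
\begin{proof}
Identify $\R^4$ with $\C^2$. For $r\ge0$, define the angles
\[
\beta(r)=2\arctan r^2,\qquad\theta(r)=2\arctan\frac{2r^2}{1+r^4},\qquad\text{so that}\quad r\beta'(r)=2\tan\frac{\theta(r)}2 .
\]
With $s=|u|^2$, let
\[
h(u)=u\,\big(e^{i\theta(|u|)}-1\big)e^{i\beta(|u|)}=\frac{4is(1+is)\,u}{(1-is)(1+s^2-2is)} .
\]
This is a rational map of $(\re u,\operatorname{Im}u)$ without real poles, and it vanishes only at $u=0$. Its graph $\M_2$ is thus a smooth algebraic surface that meets $\M_1$ only at the origin.

Fix a small $r>0$, and put $\omega=e^{i\theta(r)}\ne1$ and $w_0=r\omega e^{i\beta(r)}$. We claim that one step maps $\bar\omega(r,w_0)$ to $(r,w_0)$. Since $h(r)=(1-\bar\omega)w_0$, it suffices to show that $u=r$ is the minimizer in~\eqref{eq:graph}. By Lemma~\ref{lem:proj}(ii), for small $r$ this follows from the stationarity condition
\begin{equation}\label{eq:stat}
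\ip{(1-\bar\omega)r,\,\nu}+\ip{w_0,\,\Df h(r)\nu}=0\qquad\text{for }\nu\in\{1,i\}.
\end{equation}
For $\nu=i$, the identity $h(e^{it}u)=e^{it}h(u)$ gives $\Df h(r)i=ih(r)/r$. The two terms in~\eqref{eq:stat} are then $r\sin\theta$ and $r\re(i(1-\bar\omega))=-r\sin\theta$. For $\nu=1$, differentiation along the real axis gives
\[
\bar w_0\,\Df h(r)1=r\big[(1-\bar\omega)(1+ir\beta')+ir\theta'\big].
\]
Its real part is $r(1-\cos\theta-r\beta'\sin\theta)=-r(1-\cos\theta)$, which cancels the first term in~\eqref{eq:stat}. This proves the claim.

Both manifolds are invariant under multiplication by $\omega$. The run from $(r,w_0)$ is therefore $z^k=\omega^k(r,w_0)$, with $\|z^k\|=\sqrt2\,r$ and $p_1^k=(\omega^kr,0)$.
\end{proof}

\subsection{Clean intersections below \boldmath$C^{1,1}$}
Under transversality, $C^1$ smoothness is enough for the DR method~\cite{Phan}. Under intrinsic transversality it is not.

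\begin{theorem}\label{thm:holder}
There are a plane $\M_1$ and a surface $\M_2$ in $\R^5$ with the following properties. The surface is $C^\infty$ away from $0$ and $C^{1,\alpha}$ for every $\alpha<1$. The two sets meet only at $0$ and are intrinsically transversal there. Nevertheless, there are nonconvergent DR runs, with unique projections, that stay arbitrarily close to $0$.
\end{theorem}
\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, supported in $(\frac14,2)$, and equal to $1$ on $[\frac12,1]$. With $r_l=8^{-l}$, define
\[
\gamma(s)=\frac16\sum_{l\ge1}l\,\chi(s/r_l)\,(r_l^2-s^2),\qquad h(u)=\Big(\frac u{\sqrt3},\ \gamma(|u|)\Big)\in\C\times\R .
\]
The terms of the sum have disjoint supports, and $\gamma(r_l)=0$. Near $u=0$, the function $\gamma(|u|)$ has gradient $O(|u|\log(1/|u|))$ and Hessian $O(\log(1/|u|))$. So $h$ is $C^{1,\alpha}$ for every $\alpha<1$. Its graph $\M_2$ meets $\M_1$ only at $0$, where the tangent spaces intersect trivially. The intersection is clean, and hence intrinsically transversal by Theorem~\ref{thm:YGY}.

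Choose $\omega\in\C$ with $|\omega|=1$ and $|1-\omega|^2=\frac13$. Fix $j\ge1$, and put $r=r_j$ and $w_0=\sqrt3\,r(1-\omega)$. We claim that one step maps $(\bar\omega r,\bar\omega w_0,1/j)$ to $(r,w_0,1/j)$. Since $\bar\omega w_0+r/\sqrt3=w_0$ and $\gamma(r)=0$, it suffices to show that $u=r$ is the unique minimizer in~\eqref{eq:graph}. Up to an additive constant, the objective there is
\[
\tfrac43|u|^2-2r\re u+\tfrac2j\gamma(|u|)+\gamma(|u|)^2 .
\]
With $s=|u|$, its excess over the value at $u=r$ is at least
\[
2r(s-\re u)+Q(s)+\tfrac2j\gamma(s),\qquad Q(s)=\tfrac23(s-r)(2s-r).
\]
It remains to show that $Q(s)+\frac2j\gamma(s)>0$ for all $s\ge0$ with $s\neq r$. Note that $Q>0$ outside $[r/2,r]$.

For $s\in(r/4,2r)$, we have
\[
Q(s)+\tfrac2j\gamma(s)=(1-\chi(s/r))\,Q(s)+\chi(s/r)(s-r)^2,
\]
which is positive for $s\ne r$. For all other $s$ we have $Q(s)>0$, so only the case $\gamma(s)<0$ needs attention. Then $s\in(r_l,2r_l)$ for some $l\neq j$, and $\frac2j\gamma(s)\ge-\frac lj r_l^2$. If $l<j$, then $r\le r_l/8$, and
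\[
Q(s)>\tfrac23\cdot\tfrac78\cdot\tfrac{15}8\,r_l^2>r_l^2>\tfrac lj r_l^2 .
\]
If $l>j$, then $s<r/4$, and
\[
Q(s)>\tfrac14r^2>(1+l-j)\,64^{\,j-l}r^2\ge\tfrac lj r_l^2 .
\]
This proves the claim. Both sets are invariant under multiplying the two complex coordinates by $\omega$. Hence $z^k=(\omega^kr,\omega^kw_0,1/j)$ is a DR run. It does not converge, and its constant norm tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Convex sets}
Finally, convexity cannot replace the manifold structure in Theorem~\ref{thm:DR}. The example uses the self-duality of the DR operator; see~\cite{BBHM}.

\begin{proposition}\label{prop:convex}
There are a line $\M_1$ and a closed convex cone $\M_2$ in $\R^3$ that are intrinsically transversal at $0$, and DR runs starting arbitrarily close to $0$ whose errors $\|z^k-z^*\|$ are not $O(c^k)$ for any $c<1$.
\end{proposition}
\begin{proof}
Consider the power cone $\mathcal C=\{(x,y,w)\mid y,w\ge0,\ x^4\le y^3w\}$ and the vector $e_3=(0,0,1)$. Let $\M_1=\R e_3$, and let $\M_2=\{b\mid\ip{b,c}\ge0\text{ for all }c\in\mathcal C\}$. Then $e_3\in\mathcal C\cap\M_2$.

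A point $a\in\M_1\setminus\M_2$ is a negative multiple of $e_3$. So $\ip{a,b}\le0$ for $b\in\M_2$, and $\|a\|+\|b\|\le\sqrt2\|a-b\|$. The normals to $\M_1$ at $a$ are orthogonal to $a$, and the normals to $\M_2$ at $b$ are orthogonal to $b$. For $u=(a-b)/\|a-b\|$, the identity $\|a-b\|=\ip{u,a}-\ip{u,b}$ then verifies Definition~\ref{def:IT} with $\kappa=1/\sqrt2$.

By Moreau's decomposition, $\Pj_2(v)=v+\Pj_{\mathcal C}(-v)$. A DR step from $z=(x,y,w)$ is therefore $z^+=we_3+\Pj_{\mathcal C}(x,y,-w)$. Let $x,y>0$ and $w\ge0$, so that $(x,y,-w)\notin\mathcal C$. The projection has positive second coordinate, because $(0,y,0)\in\mathcal C$ is closer than any point of $\R_+e_3$. It thus lies on the graph of $x^4/y^3$, and stationarity gives
\[
w_+=w+\frac{x_+^4}{y_+^3},\qquad x=x_+\Big(1+\frac{4w_+x_+^2}{y_+^3}\Big),\qquad y_+=y+\frac{3w_+x_+^4}{y_+^4}.
\]
Start from any $(x_0,y_0,0)$ with $x_0,y_0>0$. Then $x_k>0$ and $y_k\ge y_0$ for all $k$. The run converges because the sets are convex and intersect~\cite{LiM}. The first relation gives $x_k\to0$, and the second gives $x_k/x_{k+1}\to1$. Since $\|z^k-z^*\|\ge x_k$, the claim follows.
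\end{proof}

\section{Conclusions and perspectives}\label{sec:concl}
For $C^{1,1}$ manifolds, intrinsic transversality is exactly the condition under which the Douglas--Rachford method converges locally at a uniform linear rate. The reason is a dimension count for the fixed points, made possible by the equivalence in~\cite{YGY}. The same count applies to every projection scheme that solves the tangent problem for two manifolds, and to Dykstra's method for any number of them. In contrast with alternating projections, the Douglas--Rachford method is not rescued by algebraicity, and it needs more than H\"older continuous tangent spaces.

Our results have two limitations. They concern runs that start near a solution, so the normal component of the limit is small; fixed points with a large normal component depend on curvature and are not treated. Also, for $m\ge3$ we need condition (b), which excludes, for example, cyclic compositions of pairwise DR steps. For such schemes, Theorem~\ref{thm:transfer} and its proof remain valid whenever $\dim\W(x)$ is locally constant. We do not know what happens when this dimension jumps.

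\begin{thebibliography}{99}\small
\bibitem{AC} F. Andersson and M. Carlsson, \emph{Alternating projections on nontangential manifolds}, Constr. Approx., 38 (2013), pp.~489--525.
\bibitem{ABT} F. J. Arag\'on Artacho, J. M. Borwein, and M. K. Tam, \emph{Douglas--Rachford feasibility methods for matrix completion problems}, ANZIAM J., 55 (2014), pp.~299--326.
\bibitem{BBNPW} H. H. Bauschke, J. Y. Bello Cruz, T. T. A. Nghia, H. M. Phan, and X. Wang, \emph{The rate of linear convergence of the Douglas--Rachford algorithm for subspaces is the cosine of the Friedrichs angle}, J. Approx. Theory, 185 (2014), pp.~63--79.
\bibitem{BBHM} H. H. Bauschke, R. I. Bo\c{t}, W. L. Hare, and W. M. Moursi, \emph{Attouch--Th\'era duality revisited: paramonotonicity and operator splitting}, J. Approx. Theory, 164 (2012), pp.~1065--1084.
\bibitem{BCL} H. H. Bauschke, P. L. Combettes, and D. R. Luke, \emph{Finding best approximation pairs relative to two closed convex sets in Hilbert spaces}, J. Approx. Theory, 127 (2004), pp.~178--192.
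\bibitem{BN} H. H. Bauschke and D. Noll, \emph{On the local convergence of the Douglas--Rachford algorithm}, Arch. Math., 102 (2014), pp.~589--600.
\bibitem{BS} J. M. Borwein and B. Sims, \emph{The Douglas--Rachford algorithm in the absence of convexity}, in Fixed-Point Algorithms for Inverse Problems in Science and Engineering, Springer, 2011, pp.~93--109.
\bibitem{BD} J. P. Boyle and R. L. Dykstra, \emph{A method for finding projections onto the intersection of convex sets in Hilbert spaces}, in Advances in Order Restricted Statistical Inference, Springer, 1986, pp.~28--47.
\bibitem{CF} P. Chen and A. Fannjiang, \emph{Fourier phase retrieval with a single mask by Douglas--Rachford algorithms}, Appl. Comput. Harmon. Anal., 44 (2018), pp.~665--699.
\bibitem{CHH} S. Chen, Y. He, and W. Huang, \emph{Retractions by alternating projections}, arXiv:2605.17384, 2026.
\bibitem{DP} M. N. Dao and H. M. Phan, \emph{Linear convergence of projection algorithms}, Math. Oper. Res., 44 (2019), pp.~715--738.
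\bibitem{DT} M. N. Dao and M. K. Tam, \emph{A Lyapunov-type approach to convergence of the Douglas--Rachford algorithm for a nonconvex setting}, J. Global Optim., 73 (2019), pp.~83--112.
\bibitem{DIL} D. Drusvyatskiy, A. D. Ioffe, and A. S. Lewis, \emph{Transversality and alternating projections for nonconvex sets}, Found. Comput. Math., 15 (2015), pp.~1637--1651.
\bibitem{FG} M. F\"alt and P. Giselsson, \emph{Generalized alternating projections on manifolds and convex sets}, J. Nonsmooth Anal. Optim., 5 (2024).
\bibitem{Federer} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc., 93 (1959), pp.~418--491.
\bibitem{GE} S. Gravel and V. Elser, \emph{Divide and concur: a general approach to constraint satisfaction}, Phys. Rev. E, 78 (2008), 036706.
\bibitem{HL} R. Hesse and D. R. Luke, \emph{Nonconvex notions of regularity and convergence of fundamental algorithms for feasibility problems}, SIAM J. Optim., 23 (2013), pp.~2397--2419.
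\bibitem{LM} A. S. Lewis and J. Malick, \emph{Alternating projections on manifolds}, Math. Oper. Res., 33 (2008), pp.~216--234.
\bibitem{LP} G. Li and T. K. Pong, \emph{Douglas--Rachford splitting for nonconvex optimization with application to nonconvex feasibility problems}, Math. Program., 159 (2016), pp.~371--401.
\bibitem{LS} S. B. Lindstrom and B. Sims, \emph{Survey: sixty years of Douglas--Rachford}, J. Aust. Math. Soc., 110 (2021), pp.~333--370.
\bibitem{LiM} P.-L. Lions and B. Mercier, \emph{Splitting algorithms for the sum of two nonlinear operators}, SIAM J. Numer. Anal., 16 (1979), pp.~964--979.
\bibitem{LTT} D. R. Luke, N. H. Thao, and M. K. Tam, \emph{Quantitative convergence analysis of iterated expansive, set-valued mappings}, Math. Oper. Res., 43 (2018), pp.~1143--1176.
\bibitem{MT} Y. Malitsky and M. K. Tam, \emph{Resolvent splitting for sums of monotone operators with minimal lifting}, Math. Program., 201 (2023), pp.~231--262.
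\bibitem{Phan} H. M. Phan, \emph{Linear convergence of the Douglas--Rachford method for two closed sets}, Optimization, 65 (2016), pp.~369--385.
\bibitem{PSZ} J. Pr\"uss, G. Simonett, and R. Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations, 246 (2009), pp.~3902--3931.
\bibitem{Ryu} E. K. Ryu, \emph{Uniqueness of DRS as the 2 operator resolvent-splitting and impossibility of 3 operator resolvent-splitting}, Math. Program., 182 (2020), pp.~233--273.
\bibitem{TP} A. Themelis and P. Patrinos, \emph{Douglas--Rachford splitting and ADMM for nonconvex optimization: tight convergence results}, SIAM J. Optim., 30 (2020), pp.~149--181.
\bibitem{XYL} X. Xie, L. Yang, and Q. Li, \emph{Local convergence analysis of ADMM for nonconvex composite optimization}, arXiv:2603.20751, 2026.
\bibitem{YGY} Y. Yang, B. Gao, and Y.-x. Yuan, \emph{Optimization over the intersection of manifolds}, arXiv:2605.22736, 2026.
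\end{thebibliography}
\end{document}
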